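\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}{Claim}
\newcommand{\CT}{\overrightarrow{C}_3}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A bandwidth theorem for directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ottcher, Schacht and Taraz proved that every graph on $n$ vertices with minimum degree $(1-1/r+o(1))n$ contains every $r$-colorable graph on $n$ vertices with bounded degree and sublinear bandwidth. We extend their theorem to directed graphs. Minimum semidegree $(1-1/r+o(1))n$ forces every spanning oriented graph of bounded degree and sublinear bandwidth that has a homomorphism to a tournament $T$ on $r$ vertices. Unless $T$ is the cyclic triangle, minimum total degree $2(1-1/r+o(1))n$ is already enough, provided that $T$ is strongly connected, or $r=2$, or the color classes have nearly equal sizes. These bounds are asymptotically tight. The main new ingredient is that, under the total degree condition, any copy of $T$ can be turned into any other by moving one vertex at a time.
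\end{abstract}

\section{Introduction}

A \emph{digraph} has no loops and at most one arc in each direction between two vertices. We write $\delta_0(G)$ for the \emph{minimum semidegree} of a digraph $G$, which is the least of all its in- and out-degrees. The \emph{minimum total degree} $\delta_t(G)$ is the least number of arcs at a vertex. An \emph{$F$-factor} is a spanning set of vertex-disjoint copies of $F$.

Corr\'adi and Hajnal \cite{CH} for $r=3$, and Hajnal and Szemer\'edi \cite{HS} in general, proved that a graph on $n$ vertices with minimum degree at least $(1-1/r)n$ has a $K_r$-factor whenever $r$ divides $n$. Bollob\'as and Koml\'os conjectured that essentially the same condition forces far more. A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that adjacent vertices are at most $b$ places apart. In 2009 B\"ottcher, Schacht and Taraz \cite{BST} proved the conjecture:

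\begin{thm}\label{thm:BST}
For all $r,\Delta\in\mathbb N$ and $\gamma>0$ there exist $\beta>0$ and $n_0$ such that every graph on $n\ge n_0$ vertices with minimum degree at least $(1-\frac1r+\gamma)n$ contains every $r$-colorable graph on $n$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{thm}

The factor theorems have directed versions. Let $\CT$ be the cyclic triangle. Wang \cite{W} showed that $\delta_t\ge(3n-3)/2$ forces a $\CT$-factor when $3\mid n$, and that this is tight. Czygrinow, Kierstead and Molla \cite{CKM} showed that $\delta_t\ge 4n/3-1$ forces a factor of transitive triangles, and that $\delta_0\ge(2/3+o(1))n$ forces a $\CT$-factor. With DeBiasio \cite{CDKM} they extended the first result to all transitive tournaments. Part (a) of the next theorem is due to Treglown \cite{Tr}, and part (b) to Czygrinow, DeBiasio, Molla and Treglown \cite{CDMT}.

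\begin{thm}\label{thm:factor}
Let $T$ be a tournament on $r\ge3$ vertices, and let $G$ be a digraph whose order $n$ is a sufficiently large multiple of $r$. Then $G$ has a $T$-factor if
\textup{(a)} $\delta_0(G)\ge(1-\frac1r)n$, or
\textup{(b)} $r\ge4$ and $\delta_t(G)\ge2(1-\frac1r)n-1$.
\end{thm}

We prove a directed version of Theorem~\ref{thm:BST}. The maximum degree and bandwidth of a digraph are those of its underlying graph. The chromatic number of the underlying graph, however, is the wrong parameter.

\begin{example}
For large $t$, a random orientation $F$ of $K_{t,t}$ has arcs in both directions between any two sets of at least $t/30$ vertices on opposite sides. So every induced subdigraph of $F$ with a homomorphism to $\CT$ has fewer than $t/10$ vertices on some side, and fewer than $1.1t$ in all. Let $G$ consist of a balanced blow-up of $\CT$ on a set $A$ of $3n/5$ vertices, together with all arcs that have an end outside $A$. Then $\delta_0(G)=3n/5$ and $F$ is bipartite. But disjoint copies of $F$ cover at most $0.55n$ vertices of $A$, so $G$ has no $F$-factor.
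\end{example}

For a tournament $T$, a \emph{$T$-coloring} of a digraph $H$ is a homomorphism $H\to T$, that is, a vertex map sending arcs to arcs. The least order of a tournament $T$ for which $H$ has a $T$-coloring is the \emph{oriented chromatic number} of $H$. Our main result is the following.

\begin{thm}\label{thm:main}
For all integers $r\ge2$ and $\Delta\ge1$ and all $\gamma>0$ there exist $\beta>0$ and $n_0$ such that the following holds. Let $T$ be a tournament on $r$ vertices, and let $G$ and $H$ be digraphs on $n\ge n_0$ vertices. Suppose that $H$ has maximum degree at most $\Delta$, bandwidth at most $\beta n$, and a $T$-coloring $c$. Then $G$ contains $H$ in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] $\delta_0(G)\ge(1-\frac1r+\gamma)n$.
\item[\textup{(b)}] $\delta_t(G)\ge2(1-\frac1r+\gamma)n$, $T\ne\CT$, and one of the following holds: $T$ is strongly connected; $r=2$; or every color class of $c$ has at most $(\frac1r+\beta)n$ vertices.
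\end{enumerate}
\end{thm}

Part (a) contains Theorem~\ref{thm:BST}: replace each edge of the host by two opposite arcs, and orient each edge of the guest toward its larger color. Taking $H$ to be a $T$-factor gives the asymptotic forms of both parts of Theorem~\ref{thm:factor}. Both degree conditions are asymptotically tight for every $T$.

\begin{example}
Let $r\mid n$, and let $G$ have all arcs except those inside a set of $n/r+1$ vertices. Then $\delta_t(G)=2\delta_0(G)=2(1-\frac1r)n-2$, and $G$ has no $T$-factor.
\end{example}

Every tournament has a Hamilton path, so it becomes strongly connected after one suitable vertex is added. This gives the following.

\begin{cor}[to Theorem~\ref{thm:main}]\label{cor:plus}
For $r\ge3$, the conclusion of Theorem~\ref{thm:main} holds for all $T$ and $c$ if $\delta_t(G)\ge2(1-\frac1{r+1}+\gamma)n$.
\end{cor}

For $T=\CT$ the bound is $(3/2+2\gamma)n$. Since Wang's theorem is tight, this is asymptotically best possible, and $\CT$ must be excluded from part (b).

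Planar graphs of bounded degree have bandwidth $o(n)$ \cite{BPTW}. An acyclic digraph with no directed path on $r+1$ vertices is colored by the transitive tournament on $r$ vertices. So we also obtain the next corollary.

\begin{cor}[to Theorem~\ref{thm:main}]\label{cor:apps}
Fix $r\ge2$, $\Delta$ and $\gamma>0$, and let $G$ be a digraph of sufficiently large order $n$.
\begin{enumerate}
\item[\textup{(a)}] If $\delta_0(G)\ge(1-\frac1r+\gamma)n$, then $G$ contains every acyclic planar digraph on $n$ vertices with maximum degree at most $\Delta$ and no directed path on $r+1$ vertices.
\item[\textup{(b)}] If $\delta_t(G)\ge(1+\gamma)n$, then $G$ contains every planar digraph on $n$ vertices with maximum degree at most $\Delta$ in which each vertex is a source or a sink.
\item[\textup{(c)}] Let $r\mid n$ and let $T\ne\CT$ be a tournament on $\mathbb Z_r$. Orient each edge of the $(r-1)$th power of the cycle on $\mathbb Z_n$ as the residues of its ends are oriented in $T$. If $\delta_t(G)\ge2(1-\frac1r+\gamma)n$, then $G$ contains this digraph.
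\end{enumerate}
\end{cor}

We have not determined the total degree threshold when $r\ge3$, $T$ is not strongly connected, and the coloring is unbalanced. There Corollary~\ref{cor:plus} is our best bound.

\begin{conj}\label{conj}
Theorem~\ref{thm:main}\textup{(b)} holds for every $T\ne\CT$ and every $T$-coloring.
\end{conj}

Earlier work on spanning subdigraphs of dense digraphs treats particular families. These include oriented Hamilton cycles \cite{DKMOT,DT}, oriented trees \cite{KM}, cycle tilings \cite{MT}, and powers of directed Hamilton cycles \cite{DHLMPT}. Treglown asked whether $\delta_0\ge kn/(k+1)$ forces the $k$th power of a directed Hamilton cycle (see \cite{DHLMPT}). That digraph has oriented chromatic number at least $2k+1$, so we do not answer his question. Corollary~\ref{cor:apps}(c) asymptotically attains this threshold for other orientations of the same graph.

In Sections 2 and 3 we study the copies of $T$ in a dense digraph. We show that they are connected by single-vertex moves, and that they can be weighted so as to use the vertices in prescribed proportions. Section 2 treats semidegree, where known arguments can be adapted, and Section 3 treats total degree. Section 4 deduces Theorem~\ref{thm:main}.

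\subsection{Additional notation}

Fix a tournament $T$ on $[r]:=\{1,\dots,r\}$, where $r\ge2$, and a digraph $R$. Every homomorphism $T\to R$ is injective; we call it a \emph{placement}, and think of it as putting $r$ tokens on vertices of $R$. Let $\Gamma(T,R)$ be the graph on the placements in which two are adjacent if they differ in exactly one token.

For $u,v\in V(R)$, let $\nu(u,v)$ be $2$ minus the number of arcs between $u$ and $v$. In particular $\nu(u,u)=2$. The pair $uv$ is \emph{heavy} if $\nu(u,v)=0$ and \emph{light} if $\nu(u,v)=1$. For a multiset $S$ of vertices, $S+z$ and $S-u$ denote the addition and removal of one element. Set
\[
\nu(z,S):=\sum_{u\in S}\nu(z,u),\qquad \nu_S(u):=\nu(u,S-u),\qquad \nu(S):=\tfrac12\sum_{u\in S}\nu_S(u).
\]
Call $S$ \emph{good} if $\nu_S(u)\le1$ for all $u\in S$. Then $S$ is a set, and its pairs are heavy apart from a matching of light pairs. Every tournament on $|S|$ vertices can be placed on a good set $S$, by sending disjoint arcs to the light pairs. Good sets are the tiles $\bar{\mathcal K}_r$ of \cite{CDMT}; for $r=3$ they correspond to the $5$-triangles of \cite{CKM}.

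A \emph{weighting} of $R$ is a probability distribution $p$ on $V(R)$. The weighted forms of our two degree conditions are
\begin{align}
p(N^+(u)),\ p(N^-(u))&>1-1/r &&\text{for all }u\in V(R),\label{semi}\\
\textstyle\sum_v p(v)\nu(u,v)&<2/r &&\text{for all }u\in V(R).\label{total}
\end{align}
Condition \eqref{semi} implies \eqref{total}. By averaging, \eqref{total} implies that
\begin{equation}\label{ext}
\text{for every multiset $S$ with $|S|\le r$ there is a vertex $z$ with $\nu(z,S)\le1$.}
\end{equation}
Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a probability vector. A random placement $\phi$ is \emph{$(\alpha,p)$-balanced} if for every $u\in V(R)$,
\begin{equation}\label{bal}
\sum_{i}\alpha_i\Pr[\phi(i)=u]=p(u)=\frac1r\sum_i\Pr[\phi(i)=u].
\end{equation}
If each $\phi(i)$ has distribution $p$, then $\phi$ is $(\alpha,p)$-balanced for every $\alpha$.

\section{Warm-up}

The first lemma adapts the standard argument for recoloring degenerate graphs \cite{CHJ,DFFV}.

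\begin{lem}\label{lem:semiconn}
If some weighting of $R$ satisfies \eqref{semi}, then $\Gamma(T,R)$ is connected.
\end{lem}
\begin{proof}
By \eqref{semi}, any $r$ in- or out-neighborhoods have a common vertex. Let $T_j$ be the subtournament on $[j]$. We show by induction that $\Gamma(T_j,R)$ is connected. This is clear for $j=1$.

Write a placement of $T_j$ as $(\psi,z)$, where $\psi$ places $T_{j-1}$ and $z$ carries token $j$. Given placements $(\psi_0,z)$ and $(\psi_s,z')$, take a path $\psi_0\dots\psi_s$ in $\Gamma(T_{j-1},R)$. A vertex extends both $\psi_{t-1}$ and $\psi_t$ exactly when it lies in $j$ specified neighborhoods. So such a vertex $z_t$ exists. Now
\[
(\psi_0,z),\ (\psi_0,z_1),\ (\psi_1,z_1),\ (\psi_1,z_2),\ \dots,\ (\psi_s,z_s),\ (\psi_s,z')
\]
changes at most one token at each step.
\end{proof}

The second lemma is a weighted form of the fractional multipartite Hajnal--Szemer\'edi theorem \cite{LM,MS}.

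\begin{lem}\label{lem:semibal}
If $p$ satisfies \eqref{semi}, then there is a random placement $\phi$ such that every $\phi(i)$ has distribution $p$.
\end{lem}
\begin{proof}
By the separating hyperplane theorem, it suffices to find, for any $w_1,\dots,w_r:V(R)\to\mathbb R$, a placement $\phi$ with $\sum_iw_i(\phi(i))\le\sum_i\mathbb E_p w_i$. For $t\in(0,1]$ let $q_i(t)$ be the least $a$ with $p(\{w_i\le a\})\ge t$. Then $\int_0^1q_i=\mathbb E_pw_i$.

Given an ordering of $[r]$, place the tokens in that order. Put token $i$ on a vertex that minimizes $w_i$ among those compatible with the earlier tokens. If there are $j$ earlier tokens, then the incompatible vertices have weight at most $j/r$. So $w_i(\phi(i))\le q_i(t)$ for all $t>j/r$, and hence
\[
w_i(\phi(i))\le r\int_{j/r}^{(j+1)/r}q_i .
\]
Over the $r$ cyclic shifts of one ordering, each token has each value of $j$ once. Averaging over these shifts finishes the proof.
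\end{proof}

\section{Relaxed degree conditions}

Under \eqref{total}, an out-neighborhood may miss weight almost $2/r$, so the arguments of Section 2 fail. We first construct balanced placements. The next two lemmas use an exchange step from \cite{CDMT}; the second is a weighted fractional form of the almost perfect tiling theorem proved there.

\begin{lem}\label{lem:good}
If some weighting of $R$ satisfies \eqref{total}, then every vertex $u$ lies in a good $r$-set $Q$ with $\nu_Q(u)=0$. Hence for every $i\in[r]$ some placement has $\phi(i)=u$.
\end{lem}
\begin{proof}
Among good sets $S$ with $\nu(u,S)=0$ and $|S|\le r-1$, choose a largest one and, subject to this, minimize $\nu(S)$. Suppose $|S|\le r-2$. Applying \eqref{ext} to $S+u+u$ gives $z$ with $\nu(z,u)=0$ and $\nu(z,S)\le1$. Since $S+z$ is not good, $z$ is light to some $v\in S$ with $\nu_S(v)=1$. Then $S-v+z$ contradicts the choice of $S$. So $Q:=S+u$ works. For the last statement, place $T-i$ on $S$.
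\end{proof}

\begin{lem}\label{lem:frac}
If $p$ satisfies \eqref{total}, then there is a random good $r$-set $Q$ with $\Pr[u\in Q]=rp(u)$ for all $u$.
\end{lem}
\begin{proof}
Give the good $r$-sets weights $x_Q\ge0$ so that $\ell(u):=rp(u)-\sum_{Q\ni u}x_Q\ge0$ for all $u$. Maximize $W:=\sum x_Q$ and, subject to this, minimize $\sum x_Q\nu(Q)$. Since $\sum_u\ell(u)=r(1-W)$, we are done if $W=1$.

Suppose $W<1$. The support of $\ell$ contains no good $r$-set. Apply Lemma~\ref{lem:good} to the subdigraph induced by this support, with weighting proportional to $\ell$. It shows that some $z$ with $\ell(z)>0$ has $\sum_v\ell(v)\nu(z,v)\ge2(1-W)$. By \eqref{total}, $\sum_Qx_Q\nu(z,Q)<2W$. So $\nu(z,Q)\le1$ for some $Q$ with $x_Q>0$.

Let $\eps>0$ be small. If $Q+z$ is good, decrease $x_Q$ by $(r-1)\eps$ and increase $x_{Q-v+z}$ by $\eps$ for each $v\in Q$. This changes $\ell$ only at $z$, and increases $W$. Otherwise $z$ is light to some $v$ with $\nu_Q(v)=1$. Then moving weight $\eps$ from $Q$ to $Q-v+z$ preserves $W$ and decreases $\sum x_Q\nu(Q)$. Both outcomes are contradictions.
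\end{proof}

\begin{lem}\label{lem:bal}
Suppose $p$ satisfies \eqref{total}. If $\alpha$ is uniform, or $T$ is strongly connected, or $r=2$, then there is an $(\alpha,p)$-balanced random placement.
\end{lem}
\begin{proof}
Take $Q$ from Lemma~\ref{lem:frac}. If $\alpha$ is uniform, then any placement of $T$ on $Q$ works.

If $T$ is strongly connected, then by Camion's theorem it has a Hamilton cycle, say $1\to2\to\dots\to r\to1$. List $Q$ as $v_1,\dots,v_r$ so that the arc of each light pair has the form $v_j\to v_{j+1}$. Set $\phi(i):=v_{i+s}$, with indices modulo $r$ and $s$ uniformly random. Each $\phi(i)$ is uniform on $Q$, and so has distribution $p$.

Let $r=2$. By the weighted form of Hall's theorem, there is a random arc whose ends both have distribution $p$, unless there are sets $A,B$ with $p(A)+p(B)>1$ and no arc from $A$ to $B$. In that case a vertex of $A\cap B$ violates \eqref{total}.
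\end{proof}

The three alternatives in Theorem~\ref{thm:main}(b) are used only through Lemma~\ref{lem:bal}. So extending that lemma to all $T$ and $\alpha$ would prove Conjecture~\ref{conj}. We turn to connectivity, where the cyclic triangle is excluded only for the sake of the next proposition.

\begin{prop}\label{prop:small}
Let $T\ne\CT$, and let $D$ be a digraph on $r$ vertices in which every pair is heavy or light. Suppose the graph of light pairs has at most one component with more than two vertices, and that such a component is a path on three or four vertices or a transitive triangle. Then $T$ can be placed on $D$.
\end{prop}
\begin{proof}
If $r\ge3$, then $T$ contains a transitive triangle, and hence every oriented path on three vertices. Every tournament on four vertices contains every oriented path on four vertices \cite{HT}. So $T$ contains a copy of the large component, if there is one. Map this copy onto the component, and map disjoint arcs of the rest of $T$ onto the other light pairs. Place the remaining tokens arbitrarily.
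\end{proof}

\begin{thm}\label{thm:conn}
If $T\ne\CT$ and $R$ satisfies \eqref{ext}, then $\Gamma(T,R)$ is connected.
\end{thm}
\begin{proof}
Set $\Gamma:=\Gamma(T,R)$. Call an $r$-set \emph{realized} if it is the image of a placement.

\begin{claim}\label{c1}
Let $Q$ be realized. Then all placements with image $Q$ lie in one component $\chi(Q)$ of $\Gamma$. Moreover, if $Q$ is not good and $\nu(z,Q)\le1$, then for some $v\in Q$ the set $Q':=Q-v+z$ is realized and satisfies $\nu(Q')<\nu(Q)$ and $\chi(Q')=\chi(Q)$.
\end{claim}
\begin{proof}
We use induction on $\nu(Q)$. Take any $z$ with $\nu(z,Q)\le1$; then $z\notin Q$. Choose $a\in Q$ so that $z$ is heavy to all of $Q-a$.

Suppose $\nu_Q(a)\ge1$. In any placement on $Q$ we may move the token on $a$ to $z$. Since $\nu(Q-a+z)<\nu(Q)$, we are done by induction. So assume that $a$ is also heavy to all of $Q-a$.

Suppose $Q$ is not good, and choose $b$ with $\nu_Q(b)\ge2$. Given a placement on $Q$, consider two options: move the token on $b$ to $z$; or move the token on $a$ to $z$ and then the token on $b$ to $a$. They put the same two tokens on $a$ and $z$ in opposite orders. There is an arc between $a$ and $z$, so one option is a walk in $\Gamma$. It ends at a placement on $Q-b+z$, and $\nu(Q-b+z)<\nu(Q)$. Again we are done by induction.

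Finally suppose $Q$ is good. Then so is $Q+z$. Split $Q+z$ into \emph{bins}, namely its light pairs and the remaining single vertices. Every assignment of the $r$ tokens to bins that respects their sizes comes from a placement in $Q+z$. This placement is unique up to the position of a lone token in a light pair, and that position can be changed in one move. Any token outside the bin with the vacancy can be moved into it, after first shifting the lone token of that bin if the orientation requires it. Now $r$ tokens on $r+1$ places can be rearranged arbitrarily by moves into the vacant place. Hence all assignments to bins, and so all placements in $Q+z$, are connected.
\end{proof}

We extend $\chi$ to all multisets $Q$ of size $r$. A \emph{reduct} of $Q$ is a multiset $Q-u+z$ with $\nu_Q(u)\ge2$ and $\nu(z,Q-u)\le1$. It has a smaller value of $\nu$. If $Q$ is not realized, then it is not good, so it has a reduct by \eqref{ext}. In that case choose one reduct $Q'$ and recursively set $\chi(Q):=\chi(Q')$.

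Call two multisets \emph{adjacent} if they have the form $S+x$ and $S+x'$. Suppose $\Gamma$ is not connected. Then $\chi$ differs on some adjacent $Q,Q'$. Choose them with $E:=\max\{\nu(Q),\nu(Q')\}$ minimum. A \emph{critical pair} is a pair of adjacent multisets with different values of $\chi$, both having $\nu\le E$. By the choice of $E$, adjacent multisets that both have $\nu<E$ have the same value of $\chi$.

\begin{claim}\label{c2}
If $\nu(Q)\le E$, then every reduct $Q'$ of $Q$ satisfies $\chi(Q')=\chi(Q)$.
\end{claim}
\begin{proof}
We may assume $Q$ is not good. Choose $z^*$ with $\nu(z^*,Q)\le1$. The multisets $Q-v+z^*$ with $\nu<\nu(Q)$ are pairwise adjacent, so they have a common value of $\chi$. A reduct $Q-u+z$ is adjacent to $Q-u+z^*$, which is one of them. So all reducts have this value. So does $Q$, by Claim~\ref{c1} if it is realized and by definition otherwise.
\end{proof}

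For a critical pair $(S+x,S+x')$, form the \emph{merged digraph} by adding to $R[S]$ a new vertex, with exactly those arcs to and from $S$ that both $x$ and $x'$ have. Then
\begin{equation}\label{merge}
\text{$T$ cannot be placed on the merged digraph,}
\end{equation}
since otherwise there would be adjacent placements with images $S+x$ and $S+x'$.

\begin{claim}\label{c3}
Let $(S+x,S+x')$ be critical. Then $S$ is good and $\nu(x,S)=\nu(x',S)=1$. In particular, both members have $\nu=E$. If $u,u'\in S$ are the light neighbors of $x,x'$, then $u\ne u'$ and $\nu_S(u)=\nu_S(u')=1$.
\end{claim}
\begin{proof}
Suppose $\nu(x,S)\ge2$, and choose $z$ with $\nu(z,S)\le1$. Then $S+z$ is a reduct of $S+x$. Either it is also a reduct of $S+x'$, or both $S+z$ and $S+x'$ have $\nu<E$. In both cases $\chi(S+x)=\chi(S+z)=\chi(S+x')$, a contradiction. So $\nu(x,S)\le1$, and likewise $\nu(x',S)\le1$.

Suppose some $v\in S$ has $\nu_{S+x}(v)\ge2$ and $\nu_{S+x'}(v)\ge2$. Choose $z$ with $\nu(z,S-v+x+x')\le1$. Replacing $v$ by $z$ in both members gives adjacent reducts. These have the same value of $\chi$, contrary to Claim~\ref{c2}. So there is no such $v$, and in particular $S$ is good.

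By \eqref{merge} and Proposition~\ref{prop:small}, both $x$ and $x'$ have light neighbors $u,u'\in S$. For the same reason, $u\ne u'$ implies $\nu_S(u)=\nu_S(u')=1$. Everything so far applies to every critical pair.

Suppose $u=u'$. By the second paragraph, $\nu_S(u)=0$. Choose $z$ with $\nu(z,S+u)\le1$. Then $z$ is heavy to $u$ and $\nu(S+z)\le E$. So $S+z$ forms a critical pair with $S+x$ or with $S+x'$. In this pair the two light neighbors are distinct, and one of them is $u$. This gives $\nu_S(u)=1$, a contradiction.
\end{proof}

\begin{claim}\label{c4}
In Claim~\ref{c3} the pair $uu'$ is light, and either $x\to u\to u'\to x'$ or $x'\to u'\to u\to x$. Moreover, with $S':=S-u+x'$, there is a vertex $z$ such that $(S'+u,S'+z)$ is critical.
\end{claim}
\begin{proof}
Choose $z$ with $\nu(z,S-u+x+x')\le1$. Then $S-u+x+z$ is a reduct of $S+x$, so it has $\nu<E$. It is adjacent to $S'+z$. Since $\nu_{S+x'}(u)=1$, we have $\nu(S'+z)\le E$. By Claim~\ref{c3} these two multisets do not form a critical pair. Hence
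\[
\chi(S'+z)=\chi(S+x)\ne\chi(S+x')=\chi(S'+u),
\]
and $(S'+u,S'+z)$ is critical. By Claim~\ref{c3}, $S'$ is good. But $u'$ is light to $x'$ and to one vertex of $S$, so that vertex is $u$. The light pairs of the merged digraph of $(S+x,S+x')$ therefore form a triangle and a matching. By \eqref{merge} and Proposition~\ref{prop:small}, the triangle is cyclic.
\end{proof}

Fix a critical pair, labeled so that $x\to u\to u'\to x'$, and take $S'$ and $z$ from Claim~\ref{c4}. Applying Claim~\ref{c4} to $(S'+u,S'+z)$ shows that $x'z$ is light and $u\to u'\to x'\to z$. Choose $y$ with $\nu(y,S+x')\le1$.

The multiset $S+y$ forms a critical pair with $S+x'$ or with $S+x$. By Claim~\ref{c4}, either $yu$ is light, or $yu'$ is light and $u'\to y$. Similarly, $S'+y$ forms a critical pair with $S'+u$ or with $S'+z$. So either $yx'$ is light, or $yu'$ is light and $y\to u'$. Since $y$ has at most one light neighbor among $u,u',x'$, the light pair $yu'$ carries both arcs. This contradiction completes the proof.
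\end{proof}

\section{Main Theorem}

As in \cite{BST}, we assign the vertices of $H$ to the clusters of a regular partition, embed a small part of $H$ greedily, and finish with the Blow-up Lemma. The assignment is guided by a balanced random placement and by walks in $\Gamma(T,R)$.

A bipartite graph $(A,B)$ is \emph{$\eps$-regular} if every pair $(A',B')$ of subsets with $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$ has density within $\eps$ of that of $(A,B)$. It is \emph{$(\eps,d)$-dense} if every such pair has density at least $d$. It is \emph{$(\eps,d)$-super-regular} if it is $(\eps,d)$-dense and each vertex is adjacent to at least a $d$-fraction of the other side. For an ordered pair of vertex sets in a digraph, these terms refer to the arcs from the first set to the second. We use the degree form of the regularity lemma for digraphs \cite{AS} (see also \cite{DHLMPT}), and the Blow-up Lemma with target sets \cite{KSS} (see also \cite{BST}).

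\begin{lem}\label{lem:reg}
For every $\eps>0$ there is $M$ such that the following holds for every $d\in[0,1]$ and every digraph $G$ of sufficiently large order $n$. There are a partition $V_0,V_1,\dots,V_m$ of $V(G)$ with $m\le M$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_m|$, and a spanning subdigraph $G'$, such that:
each in- and out-degree in $G'$ is within $(d+\eps)n$ of that in $G$;
$G'$ has no arcs inside $V_1,\dots,V_m$; and
for distinct $u,v\in[m]$ the pair $(V_u,V_v)$ is $\eps$-regular in $G'$ with density $0$ or at least $d$.
\end{lem}

\begin{lem}\label{lem:blow}
For all $r,\Delta,\kappa,d,\theta>0$ there is $\eps>0$ such that the following holds. Let $W_1,\dots,W_s$, with $s\le r$, be sufficiently large disjoint vertex sets of a graph. Suppose that they are pairwise $(\eps,d)$-super-regular, and that their sizes differ by factors of at most $\kappa$. Let $J$ be an $s$-partite graph with maximum degree at most $\Delta$ and parts $X_i$ of size $|W_i|$. For each $i$, let at most $\eps|X_i|$ vertices $x\in X_i$ have target sets $C_x\subseteq W_i$ with $|C_x|\ge\theta|W_i|$. Then $J$ has an embedding that maps each $X_i$ onto $W_i$ and respects the target sets.
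\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails for some $r,\Delta,\gamma$. Then there is a sequence of counterexamples $(G,H,T,c)$ with $n\to\infty$ and $\beta\to0$. Asymptotic notation refers to this sequence. So $H$ has bandwidth at most $b$ for an integer $1\le b=o(n)$.

Pass to a subsequence along which $T$ is fixed, the same case of the theorem applies, and $|c^{-1}(i)|/n$ tends to a limit $\alpha_i$ for each $i$. In the last alternative of (b), $\alpha$ is uniform. Set $I:=\{i:\alpha_i>0\}$, and choose constants, from right to left, with
\[
\eps\ll\eps_1\ll\eps_2\ll\eta\ll d\ll\gamma,\ 1/r,\ 1/\Delta,\ \min_{i\in I}\alpha_i .
\]
In all cases $\delta_t(G)\ge2(1-\frac1r+\gamma)n$. We embed $H$ in $G$ for large $n$.

\medskip\noindent\emph{Step 1: The reduced digraph.}
Apply Lemma~\ref{lem:reg} with $\eps$ and $4d$. Let $R$ be the digraph on $[m]$ in which $u\to v$ if $G'$ has an arc from $V_u$ to $V_v$. Passing to a further subsequence, assume that $R$ is fixed. Let $\Phi$ be the set of placements of $T$ in $R$, and let $\Gamma:=\Gamma(T,R)$.

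The digraph $R$ satisfies the same degree hypothesis as $G$, with $m$ and $\gamma/2$ in place of $n$ and $\gamma$. Call a weighting $p$ \emph{flat} if $p(u)\le(1+\gamma/2)/m$ for all $u$. Since $(\frac1r-\frac\gamma2)(1+\frac\gamma2)<\frac1r$, every flat weighting satisfies \eqref{total}, and in case (a) also \eqref{semi}. Thus:
\begin{enumerate}
\item[(R1)] $\Gamma$ is connected, by Lemma~\ref{lem:semiconn} or Theorem~\ref{thm:conn}.
\item[(R2)] For all $i$ and $u$, some $\phi\in\Phi$ has $\phi(i)=u$, by Lemma~\ref{lem:good}.
\item[(R3)] For every flat $p$ there is an $(\alpha,p)$-balanced distribution on $\Phi$, by Lemma~\ref{lem:semibal} or Lemma~\ref{lem:bal}.
\end{enumerate}

\noindent\emph{Step 2: Partitioning $G$.}
Let $\pi$ be given by (R3) for the uniform weighting. A \emph{slot} is a pair $(\phi,i)$ with $\pi(\phi)>0$ and $i\in I$; it is \emph{at} the vertex $\phi(i)$. By \eqref{bal}, the numbers $m\pi(\phi)\alpha_i$ sum to $1$ over the slots at any $u$. Split each $V_u$ uniformly at random into sets $U_{\phi,i}$, one for each slot at $u$, of sizes $m\pi(\phi)\alpha_i|V_u|+O(1)$.

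With high probability, for every arc $u\to v$ of $R$ and all slots $s$ at $u$ and $s'$ at $v$, the pair $(U_s,U_{s'})$ is $(\eps_1,3d)$-dense. Indeed, up to a change of parameter, regularity is equivalent to having nearly the minimum density of $4$-cycles for the given edge density \cite{ADLRY}. Random subsets of linear size preserve both densities up to $o(1)$. Also with high probability, every vertex of $G$ has the same proportion of in-neighbors, and of out-neighbors, in $U_s$ as in $V_u$, up to $o(1)$. Fix a split with these properties.

From each $U_{\phi,i}$ remove every vertex that has, for some $j\in I-i$, fewer than $3d|U_{\phi,j}|$ neighbors in $U_{\phi,j}$ in the direction prescribed by $T$. At most $r\eps_1|U_{\phi,i}|$ vertices are removed. Let $Z$ consist of the removed vertices and $V_0$. Then $|Z|\le2r\eps_1n$.

For $y\in Z$ and $u\in[m]$, let $\nu(y,u)\in\{0,1,2\}$ be the number of directions in which $y$ has fewer than $4d|V_u|$ neighbors in $V_u$. The bound on $\delta_t(G)$ gives $\sum_u\nu(y,u)\le(2/r-\gamma)m$. By the second equality in \eqref{bal},
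\[
\mathbb E_{\pi}\sum_i\nu(y,\phi(i))=\frac rm\sum_u\nu(y,u)\le2-2\gamma .
\]
So the placements $\phi$ with $\sum_i\nu(y,\phi(i))\le1$ have $\pi$-measure at least $\gamma$. For each of them there is $i\in I$ with $\nu(y,\phi(j))=0$ for all $j\in I-i$. Add the vertices of $Z$ one at a time to such slots $(\phi,i)$. We can always use a placement $\phi$ that has so far received fewer than $\pi(\phi)|Z|/\gamma$ of them.

The resulting sets $W_s$ partition $V(G)$, and each differs from the original $U_s$ in at most $\sqrt{\eps_1}|U_s|$ vertices. Therefore:
\begin{enumerate}
\item[(G1)] $|W_{\phi,i}|=(1\pm\eps_2)\pi(\phi)\alpha_in$.
\item[(G2)] If $u\to v$ in $R$, $s$ is at $u$ and $s'$ is at $v$, then $(W_s,W_{s'})$ is $(\eps_2,2d)$-dense.
\item[(G3)] If $i,j\in I$ and $i\to j$ in $T$, then $(W_{\phi,i},W_{\phi,j})$ is $(\eps_2,2d)$-super-regular.
\end{enumerate}
Let $n_u$ be the sum of $|W_s|$ over the slots $s$ at $u$. Then $n_u=(1\pm\eps_2)n/m$.

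\medskip\noindent\emph{Step 3: Assigning $H$ to $R$.}
Set $\zeta:=\eps_2/m$. Let $\rho$ be the uniform distribution on $\Phi$, and set $\lambda(u):=\sum_i\alpha_i\Pr_\rho[\phi(i)=u]$. Define $p'$ by
\begin{equation}\label{mix}
\frac{n_u}{n}=\frac{1-\eta-\zeta}{m}+\zeta\lambda(u)+\eta p'(u).
\end{equation}
Then $\sum_up'(u)=1$ and $p'(u)=(1\pm3\eps_2/\eta)/m$. So $p'$ is a flat weighting. Let $\pi'$ be given by (R3) for $p'$.

Cut the bandwidth ordering of $H$ into intervals of lengths between $L$ and $2L$, where $L:=\lceil\sqrt{bn}\rceil$. Independently give each interval a type and a placement. It is
\begin{itemize}
\item \emph{main}, with a placement drawn from $\pi$, with probability $1-\eta-\zeta$;
\item \emph{spare}, with a placement drawn from $\rho$, with probability $\zeta$;
\item \emph{spare}, with a placement drawn from $\pi'$, with probability $\eta$.
\end{itemize}
The number of vertices of a given color in intervals of a given type and placement has variance $O(Ln)=o(n^2)$. Fix an outcome in which all these numbers are within $o(n)$ of their expectations.

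At the start of every interval but the first, mark off $|\Phi|$ consecutive blocks of $b$ vertices. By (R1) we can give these blocks the terms of a walk in $\Gamma$, with repetitions allowed, from the placement of the previous interval to that of the current one. Let $X$ be the union of all blocks; then $|X|=o(n)$. Let $\phi_x$ be the placement of the block of $x$ if $x\in X$, and that of its interval otherwise. Set $f(x):=\phi_x(c(x))$.

If $x\to y$ in $H$, then $\phi_x$ and $\phi_y$ differ in at most one token. Since $c(x)\ne c(y)$, one of them sends $(c(x),c(y))$ to $(f(x),f(y))$. So $f$ is a homomorphism $H\to R$. By \eqref{bal} and \eqref{mix}, $|f^{-1}(u)|=n_u+o(n)$ for all $u$.

Next we remove this error. Fix $i_0\in I$, and let $\phi\phi'$ be an edge of $\Gamma$ that moves token $i_0$. There are $\Omega(n)$ vertices $x$ of color $i_0$ in spare intervals such that $x$ and all its neighbors have placement $\phi$. For such $x$ we may change $f(x)$ from $\phi(i_0)$ to $\phi'(i_0)$, and $f$ remains a homomorphism. These changes do not interfere with each other, because $c^{-1}(i_0)$ is independent. By (R1) and (R2), the pairs $\phi(i_0)\phi'(i_0)$ form a connected graph on $[m]$, and vertices can be transferred along its edges in both directions. So after $o(n)$ changes, $|f^{-1}(u)|=n_u$ for all $u$.

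\medskip\noindent\emph{Step 4: The embedding.}
Let $A$ be the set of vertices outside $X$ that lie in main intervals and have colors in $I$. Set $B:=V(H)\smallsetminus A$. Assign each $x\in A$ to the slot $s(x):=(\phi_x,c(x))$, which is at $f(x)$. By (G1), each slot $s$ receives between $(1-2\eta)|W_s|$ and $|W_s|$ vertices. Since $|f^{-1}(u)|=n_u$, we can assign each $x\in B$ to a slot $s(x)$ at $f(x)$ so that every slot $s$ receives exactly $|W_s|$ vertices in all.

No arc of $H-X$ joins two intervals. So a vertex of $B$ with a neighbor in $A$ lies in $X$ or has a color outside $I$. Hence the set $Y$ of vertices of $A$ with a neighbor in $B$ has size $o(n)$.

Embed the vertices $x\in B$ one at a time, each into $W_{s(x)}$. For an unembedded vertex $y$, let $C_y$ be the set of vertices of $W_{s(y)}$ that have the required arcs to and from the images of its embedded neighbors. We maintain $|C_y|\ge d^{\,t}|W_{s(y)}|$, where $t$ is the number of these neighbors.

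Suppose $x$ is next, and let $y$ be an unembedded neighbor of $x$. As $H$ has a $T$-coloring, there is exactly one arc between $x$ and $y$. By (G2), fewer than $\eps_2|W_{s(x)}|$ vertices of $W_{s(x)}$ have fewer than $d|C_y|$ neighbors in $C_y$ in the direction of this arc. At most $2\eta|W_{s(x)}|$ vertices of $W_{s(x)}$ are already used. Since $d^\Delta>\Delta\eps_2+2\eta$, some unused vertex of $C_x$ is a suitable image for $x$.

When $B$ is embedded, let $W'_s$ be the unused part of $W_s$. Its size is the number of vertices of $A$ assigned to $s$. The pairs in (G3) remain $(2\eps_2,d)$-super-regular on these sets. Each $y\in Y$ has a target set $C_y\cap W'_{s(y)}$ of size at least $\frac12d^\Delta|W'_{s(y)}|$.

For each $\phi$ with $\pi(\phi)>0$, let $A_\phi:=\{x\in A:\phi_x=\phi\}$. Between the sets $W'_{\phi,i}$, $i\in I$, keep only the arcs whose direction is prescribed by $T$, and apply Lemma~\ref{lem:blow} to the underlying graphs. This embeds $H[A_\phi]$ with the correct orientations and respects the target sets. No arc of $H$ joins two different sets $A_\phi$. So these embeddings, together with that of $B$, give a copy of $H$ in $G$, a contradiction.
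\end{proof}

\end{document}
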